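\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Low-rank approximation with zeros and local degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N10, 14M12, 32S30, 15A18, 65F55}
\keywords{Euclidean distance degree, low-rank approximation, zero patterns, conormal variety.}

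\begin{abstract}
We study the Euclidean distance degree of the variety of $m\times n$ matrices of rank at most $r$ with $s$ zeros on the diagonal, a problem raised by Kubjas, Sodomaco and Tsigaridas. We prove that, for each $s$, finitely many local degrees determine it in all formats and all ranks. This gives its asymptotics uniformly in the rank. We also obtain closed formulas for $s\le2$ in every rank, and for every $s$ in corank one.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Euclidean distance degree} of an affine variety is the number of complex critical points, on its smooth locus, of the squared distance to a general point \cite{DHOST}. It measures the algebraic complexity of the nearest point problem. For the variety of $m\times n$ matrices of rank at most $r$, where $m\le n$, the Eckart--Young theorem gives the value $\binom mr$.

Linear constraints on the entries destroy the link with the singular value decomposition of the data. Generic constraints were studied by Ottaviani, Spaenlehauer and Sturmfels \cite{OSS}. In connection with nonnegative matrix factorization, Kubjas, Sodomaco and Tsigaridas \cite{KST} considered the non-generic constraint that some entries vanish. We deal with their diagonal patterns, that is, with $s$ zeros lying in distinct rows and distinct columns. For $0\le s\le m\le n$, let
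\[
D_s(m,n,r):=\mathrm{EDdegree}\,\{X\in\bC^{m\times n}\mid \rank X\le r,\ X_{11}=\dots=X_{ss}=0\}.
\]
In rank one this variety is a union of smaller determinantal varieties, and one has:

\medskip\noindent
\textbf{Theorem} \cite[\S3]{KST}. \ $D_s(m,n,1)=\sum_{j=0}^s\binom sj\min\{m-j,\,n-s+j\}$.
\medskip

For $r\ge2$, the paper \cite[\S5]{KST} gives numerical tables and conjectures. They concern in particular the case of one zero, and square matrices of rank two with $s\ge2$ zeros. The experiments there also indicate exponential growth in $s$. Small cases were recently recomputed by Maxim, Rodriguez and Wang \cite{MRW2}, as illustrations of their defect formula. We know of no earlier proof of a formula, or of a growth rate, in rank $r\ge2$.

We determine how $D_s(m,n,r)$ depends on the format and on the rank, for every $s$. Theorem \ref{t:asympt} says that the zeros act asymptotically independently:
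\begin{equation}\label{eq:main}
D_s(m,n,r)\sim\binom mr\left(\frac{4r(m-r)+3r}{m}-2\right)^{s}\qquad (m\to\infty),
\end{equation}
uniformly in $n\ge m$ and $2\le r\le m$. For fixed $r$ and $n-m$, the degree is exactly a polynomial in $m$, with leading term $(4r-2)^sm^r/r!$. In the case of square matrices of rank two it is thus a quadratic polynomial with leading term $6^sm^2/2$. Corollary \ref{c:small} gives, for all $2\le r\le m\le n$,
\begin{align}
D_1&=(4r-2)\tbinom{m-1}{r}+\tbinom{m-1}{r-1},\label{eq:s1}\\
D_2&=(4r-2)^2\tbinom{m-2}{r}+\bigl(24(r-1)+4\min\{1,n-m\}\bigr)\tbinom{m-2}{r-1}+\tbinom{m-2}{r-2},\label{eq:s2}
\end{align}
and Theorem \ref{t:corank} gives $D_s(m,n,m-1)$ for every $s$.

Let us outline the proof. We first replace the zeros by general prescribed values. We then count critical points for special, block diagonal data. No critical point escapes to infinity in this specialization (\S\ref{s:escape}), so the total is a sum of local degrees. At each point, all but at most $2s$ rows can be deleted without changing the local degree (\S\ref{s:block}). Finally we let the prescribed values tend to zero, and count the critical points absorbed by the singular locus (\S\ref{s:zeros}). Splitting a degree into non-negative terms at a non-generic datum is a technique used for the polar degree by Huh \cite{Huh} and by Siersma and Tib\u ar \cite{ST}.

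For $s\ge3$ some of the finitely many local degrees are left uncomputed, see Remark \ref{r:limits}. They do not affect \eqref{eq:main}.

\section{Critical points at infinity}\label{s:escape}

\subsection{The critical correspondence.}
Let $M=\bC^{m\times n}$, with the bilinear form $\langle A,B\rangle=\sum A_{ij}B_{ij}$. Let $L\subset M$ be defined by $X_{11}=\dots=X_{ss}=0$, let $\pi:M\to L$ be the coordinate projection, and put $e=n-m\ge0$. Consider
\[
\cC_r:=\{(X,W)\mid \rank X\le r,\ \rank W\le m-r,\ XW^T=0,\ X^TW=0\}.
\]
This is the image of the vector bundle with fibre $(P\otimes P')\oplus(P^\perp\otimes P'^\perp)$ over the pairs of $r$-planes $P\subset\bC^m$, $P'\subset\bC^n$. It is irreducible of dimension $mn$, and its open subset $\rank X=r$ is the conormal bundle of the manifold of rank $r$ matrices. We define
\[
\Psi:\cC_r\to M,\quad \Psi(X,W)=X+\pi(W),\qquad E_s(m,n,r):=\deg\Psi,
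\]
where the degree is $0$ if $\Psi$ is not dominant. We set $D_s=E_s=0$ for $r>m$.

To a point of $\cC_r$ we attach the notations
\[
U=\Psi(X,W),\qquad c_k=U_{kk}=X_{kk},\qquad \lambda_k=W_{kk}\quad(k\le s),
\]
and $A=X+W=U+\Lambda$, where $\Lambda$ has the entries $\lambda_k$ in the positions $(k,k)$ and zeros elsewhere. The $\lambda_k$ are Lagrange multipliers. Thus $E_s(m,n,r)$ counts the critical points of the distance to a general $U$ on the rank $r$ matrices with general prescribed entries $X_{kk}=c_k$. The equations of $\cC_r$ give
\begin{equation}\label{eq:svd}
AX^T=XX^T,\qquad A^TX=X^TX,\qquad AA^TX=XX^TX=XA^TA,
\end{equation}
and the same with $W$ in place of $X$. In particular, the non-zero eigenvalues of $XX^T$ and of $WW^T$ are eigenvalues of $AA^T$.

The \emph{core} $A'$ of a matrix $A$ is its $s\times(s+e)$ submatrix with rows $1,\dots,s$ and columns $1,\dots,s,m+1,\dots,n$. The remaining rows and columns are indexed by $F=\{s+1,\dots,m\}$. Let $\Pi\subset M$ be the linear space of the block diagonal matrices
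\[
U=U'\oplus\sigma,\qquad \sigma=\diag(\sigma_i)_{i\in F},
\]
with arbitrary core $U'$.

\subsection{Estimates along arcs.}
An \emph{arc} is a point of $\cC_r$ with coordinates in $K((\e))$, where $K\supset\bC$ is an algebraically closed field. We write $\nu$ for the $\e$-adic valuation. The valuation of a matrix is the least valuation of its entries.

\begin{lemma}\label{l:row}
Consider an arc with $\nu(U)\ge0$, and put $N=\max\{0,-\nu(X)\}$. If $\nu(\lambda_k)<-N$, then the $k$th row of $X$, the $k$th column of $X$, and $\lambda_kc_k$ all have positive valuation.
\end{lemma}

\begin{proof}
Let $X_k$, $U_k$ be the $k$th rows, and let $X^k$ be the $k$th column of $X$. The $k$th row of $WX^T=0$ reads $\lambda_k(X^k)^T=(X_k-U_k)X^T$. Hence $\nu(X^k)>\min\{\nu(X_k),0\}$. Symmetrically, $\nu(X_k)>\min\{\nu(X^k),0\}$, so both valuations are positive. The $k$th entry of the same equation is $\lambda_kc_k=(X_k-U_k)\cdot X_k$.
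\end{proof}

\begin{proposition}\label{p:bounded}
Let $V$ be one of the subspaces $L$, $\Pi$, and let $U_0\in V$ be general. Then $X$ is bounded on the preimage under $\Psi$ of a neighbourhood of $U_0$ in $M$. If $V=\Pi$, then $\Psi$ is proper over such a neighbourhood.
\end{proposition}

\begin{proof}
Take the closure of the set of pairs $(X,U)$ in $\bP(M\oplus\bC)\times M$. Its part at infinity projects onto a Zariski closed subset of $M$. Suppose that this subset contains $V$. Let $K$ be the algebraic closure of the function field of $V$, and let $U_0\in V(K)$ be the generic point. Curve selection over $K$ provides an arc with
\[
U=U_0+O(\e),\qquad X=\e^{-N}X_\infty+\cdots,\qquad N>0,\quad X_\infty\ne0 .
\]

\emph{Step 1: $X_\infty$ is orthogonal to $V\cap L$.}
Let $\delta$ be a derivation of $K((\e))$. Write $W=RR'^T$ with $R,R'$ of full column rank. Then $XR'=0$ and $X^TR=0$, hence $\langle X,\delta W\rangle=0$. The function $u=\frac12\langle X,X\rangle-\sum c_k\lambda_k$ therefore satisfies the envelope identity
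\begin{equation}\label{eq:envelope}
\delta u=\langle X,\delta U\rangle-\sum_{k\le s}\lambda_k\,\delta c_k .
\end{equation}
We use it for $\delta=\e\,d/d\e$, and for the derivative $\partial_Z$ in a constant direction $Z\in V\cap L$, extended to $K$ and then coefficientwise to $K((\e))$. Neither derivation lowers valuations, and both satisfy $\nu(\delta c_k)>0$.

It follows that $\nu(\lambda_k\delta c_k)>-N$. This is clear if $\nu(\lambda_k)\ge-N$. Otherwise $\nu(\lambda_k\delta c_k)\ge\nu(\lambda_kc_k)>0$ by Lemma \ref{l:row}.

Now \eqref{eq:envelope} for $\e\,d/d\e$ gives $\nu(\e\,du/d\e)>-N$, hence $\nu(u)>-N$. Since $\partial_ZU=Z+O(\e)$, the coefficient of $\e^{-N}$ in \eqref{eq:envelope} for $\partial_Z$ gives $\langle X_\infty,Z\rangle=0$.

We also have $X_\infty\in L$, because $X_{kk}=c_k$ has no pole. For $V=L$ this contradicts $X_\infty\neq0$.

\emph{Step 2: the case $V=\Pi$.}
By Step 1, in the block decomposition given by the core and $F$,
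\[
X_\infty=\begin{pmatrix}0&C\\ B&G\end{pmatrix},\qquad G\text{ with zero diagonal}.
\]
Let $T=\{k\mid\nu(\lambda_k)<0\}$. For $k\in T$ and $i\in F$, the symmetry of $AX^T$ and of $A^TX$ shows that $\lambda_kX_{ik}$ and $\lambda_kX_{ki}$ have valuation $\ge-N$. So the rows and columns of $X_\infty$ indexed by $T$ vanish.

Delete these rows and columns. What remains of $A$ has a limit $A_0=A_0'\oplus\sigma$. By \eqref{eq:svd}, the matrices $A_0X_\infty^T$ and $A_0^TX_\infty$ are symmetric, and $X_\infty X_\infty^T=0$. In blocks this gives
\[
\sigma G^T=G\sigma,\quad \sigma G=G^T\sigma,\quad A_0'B^T=C\sigma,\quad A_0'^TC=B^T\sigma,\quad CC^T=0 .
\]
Thus $G$ commutes with $\sigma^2$, so it is diagonal, so it is zero. Next, $A_0'A_0'^TC=C\sigma^2$. The non-zero columns of $C$ are eigenvectors for distinct eigenvalues, hence linearly independent. Then $CC^T=0$ forces $C=0$, and so $B=0$. This contradicts $X_\infty\ne0$.

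Finally, if $X$ is bounded along an arc and $\lambda_k$ is not, then $c_k\to0$ by Lemma \ref{l:row}. This cannot happen near a general point of $\Pi$, which proves the properness.
\end{proof}

\section{Admissible data and resonant indices}\label{s:block}

The fibres of a proper map between affine varieties are finite. The \emph{local degree} at a point of such a fibre is the number of nearby preimages of a general nearby value. By Proposition \ref{p:bounded}, the local degrees of $\Psi$ over a general point of $\Pi$ add up to $E_s(m,n,r)$.

\begin{definition}\label{d:adm}
At a point of the fibre over $U=U'\oplus\sigma\in\Pi$, an index $i\in F$ is \emph{resonant} if $\sigma_i^2$ is an eigenvalue of $A'A'^T$.

For $R\subset F$, put $U_R=U'\oplus\diag(\sigma_i)_{i\in R}$. We say that $U$ is \emph{admissible} if the $\sigma_i^2$ are non-zero and distinct and if, for every $R$ and every rank:
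\begin{itemize}
\item[(i)] the map $\Psi$ of the corresponding format is proper over a neighbourhood of $U_R$;
\item[(ii)] no $\sigma_i^2$ with $i\notin R$ is an eigenvalue of $A'A'^T$ at a point of the fibre over $U_R$.
\end{itemize}
\end{definition}

A general $U\in\Pi$ is admissible, since the fibre over $U_R$ is finite and does not depend on the $\sigma_i$ with $i\notin R$.

\subsection{Deleting an index.}
Fix $i\in F$, and write the $i$th row and column last. A tilde refers to the format $(m-1)\times(n-1)$. Row and column operations with pivot $W_{ii}$ identify the open subset $W_{ii}\ne0$ of $\cC_r$ with $\widetilde\cC_r\times\bC^{m-1}\times\bC^{n-1}\times\bC^*$, by
\begin{equation}\label{eq:chart}
W=\begin{pmatrix}\widetilde W+\alpha\beta^T/y&\alpha\\ \beta^T&y\end{pmatrix},\qquad
X=\begin{pmatrix}\widetilde X&-\widetilde X\beta/y\\ -\alpha^T\widetilde X/y&\alpha^T\widetilde X\beta/y^2\end{pmatrix}.
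\end{equation}
Exchanging the letters $X$ and $W$, we get a description of the open subset $X_{ii}\ne0$ in terms of $\widetilde\cC_{r-1}$.

\begin{lemma}\label{l:delete}
Let $U$ be admissible, and let $(X,W)\in\Psi^{-1}(U)$.
\begin{itemize}
\item[(a)] If $i$ is not resonant, then $(X,W)$ equals $(\widetilde X\oplus0,\widetilde W\oplus\sigma_i)$ or $(\widetilde X\oplus\sigma_i,\widetilde W\oplus0)$. Here $(\widetilde X,\widetilde W)$ lies over $U_{F\setminus i}$, in $\widetilde\cC_r$ or $\widetilde\cC_{r-1}$ respectively. The local degrees at $(X,W)$ and at $(\widetilde X,\widetilde W)$ are equal.
\item[(b)] If $i$ is resonant, then $\sigma_i^2$ is an eigenvalue of both $XX^T$ and $WW^T$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathbf e_i$ be the $i$th basis vector. By \eqref{eq:svd},
\begin{equation}\label{eq:eigen}
AA^T(X\mathbf e_i)=XX^T(X\mathbf e_i)=\sigma_i^2X\mathbf e_i ,
\end{equation}
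and the transposed relations hold for $X^T\mathbf e_i$.

(a) Here $\sigma_i^2$ is a simple eigenvalue of $AA^T$ and of $A^TA$. So $X\mathbf e_i$ and $X^T\mathbf e_i$ are multiples of $\mathbf e_i$. The equation $XW^T=0$ gives $X_{ii}(\sigma_i-X_{ii})=0$, whence the two cases.

In the first case we use \eqref{eq:chart}. The components of $\Psi$ in the last row and column are
\[
\alpha-\widetilde X\beta/y,\qquad \beta-\widetilde X^T\alpha/y,\qquad y+\alpha^T\widetilde X\beta/y^2 .
\]
Their derivative with respect to $(\alpha,\beta,y)$ at $(0,0,\sigma_i)$ is invertible, because $\sigma_i^2$ is not an eigenvalue of $\widetilde X\widetilde X^T$. We may therefore take them as local parameters in place of $(\alpha,\beta,y)$. Then $\Psi$ is an unfolding of its restriction to $(\alpha,\beta,y)=(0,0,\sigma_i)$, which is $\widetilde\Psi$. So the local degrees agree. The second case is identical, with $\widetilde W$ in place of $\widetilde X$.

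(b) If $\sigma_i^2$ is not an eigenvalue of $XX^T$, then the $i$th row and column of $X$ vanish by \eqref{eq:eigen}. The point then comes from the fibre over $U_{F\setminus i}$, and $i$ is not resonant by Definition \ref{d:adm}(ii). The same argument applies to $W$.
\end{proof}

\subsection{The decomposition into local degrees.}

\begin{definition}
Consider the format $(s+l)\times(s+l+e)$, the rank $\rho$, and a general $U\in\Pi$. We denote by $g_{l,\rho}=g_{l,\rho}(s,e)\ge0$ the sum of the local degrees of $\Psi$ at those points over $U$ where all $l$ indices are resonant.
\end{definition}

At such a point, Lemma \ref{l:delete}(b) gives $l\le\rank X\le\rho$ and $l\le\rank W\le s+l-\rho$. Hence $g_{l,\rho}=0$ unless $l\le\rho\le s$.

\begin{theorem}\label{t:decomp}
For all $s\le m\le n$ and $0\le r\le m$,
\begin{equation}\label{eq:decomp}
E_s(m,n,r)=\sum_{0\le l\le\rho\le s}g_{l,\rho}(s,n-m)\binom{m-s}{l}\binom{m-s-l}{r-\rho}.
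\end{equation}
\end{theorem}

\begin{proof}
Let $U\in\Pi$ be general. Take a point over $U$, with set of resonant indices $R$, and delete the other indices by Lemma \ref{l:delete}(a). We obtain a point over $U_R$, for some rank $\rho$, with the same local degree and with all indices resonant. We also obtain the set of the $r-\rho$ indices $i\notin R$ for which $X_{ii}=\sigma_i$. Conversely, such data define a point over $U$, and its resonant set is exactly $R$ by Definition \ref{d:adm}(ii). It remains to add up the local degrees.
\end{proof}

\subsection{The extreme local degrees.}

\begin{proposition}\label{p:extreme}
For every integer $j\ge0$,
\[
\sum_l\binom jl g_{l,l}=(4j)^s,\qquad \sum_l\binom jl g_{l,s}=(4j+1)^s .
\]
In particular $g_{s,s}=4^ss!$.
\end{proposition}

\begin{proof}
Take $|F|=j$. For the first sum let $r=j$ and $Z=X$. For the second let $r=s$ and $Z=W$. In both cases $\rank Z\le j$. By Lemma \ref{l:delete}, the sum is the total local degree of the points where all the $\sigma_i^2$ are eigenvalues of $ZZ^T$.

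At such a point the row space $P$ of $Z$ is a non-degenerate $j$-plane, it is invariant under $A^TA$, and $Z=A\,\mathrm{pr}_P$, where $\mathrm{pr}_P$ is the orthogonal projector. Conversely, the nearby pairs $(A,P)$ with $A^TAP\subset P$ parametrize $\cC_r$ locally. The invariance equations $(A|_P)^TA|_{P^\perp}=0$ are independent, since $A|_P$ is injective. So we may compute multiplicities in terms of $(A,P)$.

The plane $P$ is spanned by eigenvectors $t_i\mathbf e_i+\beta_i$ of $A^TA$, with $\beta_i\in\bC^{s+e}$. If $t_i=0$, then $i$ is resonant while the $i$th row and column of $Z$ vanish, contrary to Definition \ref{d:adm}(ii). So we may take $t_i=1$, and invariance becomes $A'^TA'\beta_i=\sigma_i^2\beta_i$. These equations make the $\beta_i$ pairwise orthogonal. The core of $Z$ is therefore $\sum_iA'b_ib_i^T$, where $b_i=\beta_i/\sqrt{1+\beta_i\cdot\beta_i}$.

The passage from $\pm\beta_i$ to $\pm b_i$ is locally biholomorphic. It preserves the number of solutions and their multiplicities, provided that we discard those with some $b_i\cdot b_i=1$. The unknowns are now the $b_i$ and the diagonal entries $\mu_k$ of $A'$, the other entries of $A'$ being those of $U'$. The equations are
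\begin{equation}\label{eq:system}
A'^TA'b_i=\sigma_i^2b_i,\qquad
\sum_i(A'b_i)_k\,b_{ik}=\begin{cases}c_k&\text{if }Z=X,\\ \mu_k-c_k&\text{if }Z=W.\end{cases}
\end{equation}

Fix general $c$ and $\sigma$, and suppose first that $U'$ is diagonal. Then the last $e$ coordinates of each $b_i$ vanish, and \eqref{eq:system} splits into $s$ independent systems:
\[
(\mu_k^2-\sigma_i^2)b_{ik}=0\ \text{ for all } i,\qquad \mu_k\sum_ib_{ik}^2=c_k\ \ (\text{resp. }\mu_k-c_k).
\]
Each has $4j$ solutions given by an index $i$, a sign in $\mu_k=\pm\sigma_i$, and a sign of $b_{ik}$. For $Z=W$ there is one more solution, with $\mu_k=c_k$ and all $b_{ik}=0$. All the resulting solutions of \eqref{eq:system} are simple, and they satisfy $b_i\cdot b_i\ne1$.

It remains to show that the solutions stay bounded when the off-diagonal entries of $U'$ tend to $0$. Put $a_i=A'b_i/\sigma_i$, and let $N$ be the largest norm of the vectors $a_i,b_i$. Then
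\[
\sigma_ia_{ik}=\mu_kb_{ik}+o(N),\qquad \sigma_ib_{ik}=\mu_ka_{ik}+o(N)\qquad(k\le s),
\]
and the last $e$ coordinates of $b_i$ are $o(N)$. Suppose that $N\to\infty$. Along a subsequence, some pair $(a_{ik},b_{ik})/N$ has a non-zero limit. Then $\mu_k\to\pm\sigma_i$ and $a_{ik}\sim\pm b_{ik}$, while $a_{i'k}$ and $b_{i'k}$ are $o(N)$ for $i'\ne i$. In the second equation of \eqref{eq:system}, the left side has order $N^2$ and the right side is bounded. This is impossible, so $N$ is bounded. If now $\mu_k\to\infty$, then the left side tends to $0$ and the right side does not.

The counts $(4j)^s$ and $(4j+1)^s$ thus hold on a non-empty open set of data, which contains general ones.
\end{proof}

\section{From prescribed entries to zeros}\label{s:zeros}

From now on $r\ge2$. Write a matrix of rank $\le r$ as $X_{ij}=v_i\cdot w_j$, with $v_i,w_j\in\bC^r$. The conditions $X_{kk}=0$ become $s$ irreducible quadrics $v_k\cdot w_k=0$ in separate variables. So the variety defining $D_s$ is irreducible. Call one of its points \emph{regular} if it has rank $r$ and if there is no $k\le s$ for which both the $k$th row and the $k$th column vanish. At regular points the hyperplanes $X_{kk}=0$ cut the rank $r$ manifold transversally. For general data, all $D_s(m,n,r)$ critical points are regular and non-degenerate.

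\begin{theorem}\label{t:zeros}
There are integers $z_s(r,e)\ge0$, which vanish if $s<r(r+e)$, such that for all $m\ge s$ and $n=m+e$,
\begin{equation}\label{eq:zeros}
E_s(m,n,r)=z_s(r,e)+\sum_{t=0}^s2^t\binom st D_{s-t}(m-t,n-t,r).
\end{equation}
Equivalently,
\begin{equation}\label{eq:inverse}
D_s(m,n,r)=\sum_{t=0}^s(-2)^t\binom st\bigl(E_{s-t}(m-t,n-t,r)-z_{s-t}(r,e)\bigr).
\end{equation}
\end{theorem}

\begin{proof}
If $m<r$, all terms are zero, so let $m\ge r$. Let $\cN\subset M\times L$ be the closure of the set of pairs $(X,Y)=(X,\pi(W))$. The map $\cC_r\to\cN$ is birational, since $\Lambda X^T=0$ forces $\Lambda=0$ when $X$ has no zero column. Hence $(X,Y)\mapsto X+Y$ has degree $E_s(m,n,r)$ on $\cN$. By Proposition \ref{p:bounded}, it is proper over a neighbourhood of a general $U\in L$. We compute its local degrees over $U$.

\emph{Step 1: the points of the fibre.}
Such a point is the limit of an arc in $\cC_r$. Let $T=\{k\mid\nu(\lambda_k)<0\}$ and $t=|T|$. By Lemma \ref{l:row}, the rows and columns of the limit $X$ indexed by $T$ vanish. Let $\widetilde X,\widetilde W$ be the limits of $X,W$ with these rows and columns deleted. They satisfy $\widetilde X\widetilde W^T=0$ and $\widetilde X^T\widetilde W=0$. The inverse of the $T\times T$ block of $W$ tends to $0$, so the Schur complement of this block tends to $\widetilde W$. Hence $\rank\widetilde W\le m-t-r$.

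Suppose that $\rank\widetilde X=\rho\ge1$. The remaining $s-t$ zero conditions have codimension $s-t$ among the matrices of rank $\rho$. The corresponding conormal pairs thus form a set of the same dimension as the space of the deleted data $\widetilde U$. The dimension drops if $\rho<r$, because of the bound on $\rank\widetilde W$. It also drops if $\widetilde X$ is not regular. As $\widetilde U$ is general, $\widetilde X$ is one of the $D_{s-t}(m-t,n-t,r)$ critical points for $\widetilde U$.

If $\widetilde X=0$, then $\widetilde U$ acquires rank $\le m-t-r$ after a change of $s-t$ entries. This rank condition has codimension $r(r+e)$, so $s\ge r(r+e)$.

\emph{Step 2: the local degrees for $X\ne0$.}
Take any $T$ and any critical point $\widetilde X$ for $\widetilde U$, and complete it by zeros to a matrix $X$. Near $X$, the rank $r$ manifold is the product of the smaller one with the spaces of the pairs $(v_k,w_k)$, $k\in T$. Let $f$ be half the squared distance to the data. At $X$ we have
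\[
\nabla_{v_k}f\cdot\nabla_{w_k}f=\sum_{i,j\notin T}U_{ik}\widetilde X_{ij}U_{kj}\ne0,
\]
because $\widetilde X$ does not depend on the $k$th row and column of $U$. With $\tau_k$ the inverse of the Lagrange multiplier, the critical equations in these variables read $w_k=\tau_k\nabla_{v_k}f$ and $v_k=\tau_k\nabla_{w_k}f$.

Since $\widetilde X$ is non-degenerate, the implicit function theorem solves these equations, together with those for $\widetilde X$, in terms of $(\tau_k)_{k\in T}$ and the data. The remaining equations $v_k\cdot w_k=c_k$ become $\tau_k^2\cdot(\text{unit})=c_k$. So $X$ does occur in the fibre, with local degree $2^t$.

\emph{Step 3: the local degree for $X=0$.}
Call it $z$, with $z=0$ if $(0,U)\notin\cN$. Every component of $\cN\cap\{X\in L\}$ through $(0,U)$ has dimension $\ge\dim L$, and maps finitely to $L$ near this point. By Step 1 it can only be $\{0\}\times L$, which maps isomorphically to $L$. Hence $z$ is the multiplicity of $\{0\}\times L$ in the intersection of $\cN$ with the hyperplanes $X_{kk}=0$.

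Let $m>\max\{r,s\}$ and $i\in F$. The chart \eqref{eq:chart} identifies $\cN\cap\{Y_{ii}\ne0\}$ with the product of $\widetilde\cN$ and a manifold. In this chart $X_{kk}=\widetilde X_{kk}$, and $X=0$ if and only if $\widetilde X=0$. So the multiplicity does not depend on $m$.

This proves \eqref{eq:zeros}. Binomial inversion, with $m-s$ fixed, gives \eqref{eq:inverse}.
\end{proof}

\begin{remark}\label{r:stable}
The number $E_s(m,n,r)$ is independent of $n$ for $n\ge m+s$. Indeed, at a general point of $\cC_r$ we have $X=\mathrm{pr}_P\,A$, for a non-degenerate $r$-plane $P\subset\bC^m$ on which $AA^T$ acts invertibly. The equations for $(\lambda,P)$ involve only the first $s$ columns of $U$ and the matrix $VV^T$, where $V$ consists of the other columns. For $n-s\ge m$, the matrix $VV^T$ is a general symmetric matrix.

By \eqref{eq:decomp} and \eqref{eq:zeros}, each $g_{l,\rho}(s,e)$ and each $z_s(r,e)$ is at most a value of $E_s$ with $m\le2s$. These numbers are therefore bounded in terms of $s$ alone.
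\end{remark}

\section{Asymptotics and closed formulas}

\subsection{The growth of the degree.}

\begin{theorem}\label{t:asympt}
Fix $s\ge0$.
\begin{itemize}
\item[(a)] For fixed $r\ge2$ and $e\ge0$, the number $D_s(m,m+e,r)$ is a polynomial in $m$ for all $m\ge\max\{r,s\}$. Its leading term is $(4r-2)^sm^r/r!$.
\item[(b)] For fixed $k\ge0$ and $e\ge0$, the number $D_s(m,m+e,m-k)$ is a polynomial in $m$ for large $m$. Its leading term is $(4k+1)^sm^k/k!$.
\item[(c)] The equivalence \eqref{eq:main} holds uniformly in $n\ge m$ and $2\le r\le m$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) The term $(l,\rho)$ of \eqref{eq:decomp} is a polynomial in $m\ge s$, of degree $\le l+r-\rho\le r$. The coefficient of $m^r/r!$ in $E_s$ is $\sum_l\binom rlg_{l,l}=(4r)^s$, by Proposition \ref{p:extreme}. By \eqref{eq:inverse}, the coefficient of $m^r/r!$ in $D_s$ is $\sum_t(-2)^t\binom st(4r)^{s-t}=(4r-2)^s$.

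(b) For $r=m-k$, the last binomial in \eqref{eq:decomp} equals $\binom{m-s-l}{k-s-l+\rho}$. So the term $(l,\rho)$ has degree $\le k-s+\rho\le k$, and the coefficient of $m^k/k!$ in $E_s$ is $\sum_l\binom klg_{l,s}=(4k+1)^s$. In \eqref{eq:inverse}, the terms with $t>0$ have corank $k-t$, hence lower degree. The numbers $z$ vanish once $r^2>s$.

(c) Put $k=m-r$. By passing to subsequences, we may assume that $r$ is constant, or that $k$ is constant, or that both tend to infinity. The first two cases follow from (a) and (b), where the lower order coefficients are bounded by Remark \ref{r:stable}.

In the third case $\kappa=rk/m$ tends to infinity. With $(x)_p$ denoting falling factorials, the term $(l,\rho)$ of \eqref{eq:decomp}, divided by $\binom mr$, is
\[
g_{l,\rho}\,\frac{(r)_\rho\,(k)_{s+l-\rho}}{l!\,(m)_s}=O(\kappa^l).
\]
For $l=\rho=s$ it is equivalent to $(4\kappa)^s$, since $g_{s,s}=4^ss!$. The terms of \eqref{eq:inverse} with $t>0$ are $O\bigl(\kappa^{s-1}\binom mr\bigr)$. Thus $D_s\sim(4\kappa)^s\binom mr$, as required.
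\end{proof}

\begin{remark}
The matrix $W$ solves the dual problem. By Step 1 of the proof of Theorem \ref{t:zeros}, the number in (b) also counts the critical points with non-zero residual of the least squares fit of a rank $k$ matrix to general data with $s$ missing diagonal entries.
\end{remark}

\subsection{One or two zeros.}

\begin{corollary}\label{c:small}
The formulas \eqref{eq:s1} and \eqref{eq:s2} hold for all $2\le r\le m\le n$.
\end{corollary}

\begin{proof}
For $s=1$, Proposition \ref{p:extreme} gives $g_{0,0}=0$, $g_{0,1}=1$ and $g_{1,1}=4$. For $s=2$ it gives $g_{0,0}=0$, $g_{1,1}=16$, $g_{2,2}=32$, $g_{0,2}=1$ and $g_{1,2}=24$.

The remaining number is $g_{0,1}(2,e)=E_2(2,2+e,1)$. A rank one matrix with diagonal $(c_1,c_2)$ has rows $(c_1,c_2/t,y)$ and $(tc_1,c_2,ty)$, with $t\in\bC^*$ and $y\in\bC^e$. Let $p,q\in\bC^e$ be the last $e$ entries of the two rows of $U$. After eliminating $y$, the squared distance is, up to a constant,
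\[
(c_2/t-U_{12})^2+(c_1t-U_{21})^2-\frac{(p+tq)\cdot(p+tq)}{1+t^2}.
\]
This function has double poles at $0$ and $\infty$. If $e>0$, it also has simple poles at $\pm\sqrt{-1}$, and the equation for $y$ has no solution there. So its differential has $4$ zeros if $e=0$, and $8$ zeros if $e>0$.

Theorem \ref{t:decomp} now yields $E_0=\binom mr$ and
\begin{align*}
E_1&=4r\tbinom{m-1}{r}+\tbinom{m-1}{r-1},\\
E_2&=16r^2\tbinom{m-2}{r}+\bigl(24(r-1)+4+4\min\{1,e\}\bigr)\tbinom{m-2}{r-1}+\tbinom{m-2}{r-2}.
\end{align*}
We conclude by \eqref{eq:inverse}, in which the numbers $z$ vanish since $s<r^2$.
\end{proof}

\begin{example}
For square matrices we get $D_1(m,m,m-1)=5m-7$ and $D_1(m,m,2)=(m-1)(3m-5)$. We also get
\[
D_2(m,m,2)=18(m-2)^2+6(m-2)+1,
\]
with values $1,25,85,181,\dots$ for $m=2,3,4,5,\dots$
\end{example}

\subsection{Corank one.}
Here we use two known results. Let $Y$ be a smooth projective variety, $Q$ a smooth quadric not containing $Y$, $H$ a general hyperplane and $Q'$ a general quadric. By \cite[Theorem 8.1]{AH}, the distance degree of the cone over $Y$ with respect to $Q$ is $(-1)^{\dim Y}\chi(Y\setminus(Q\cup H))$. By specialization from $Q'$ to $Q$, see \cite{PP, MRW1}, we have
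\begin{equation}\label{eq:spec}
\chi(Y\setminus(Q\cup H))=\int_{Y\setminus(Q'\cup H)}(1-\Phi)\,d\chi .
\end{equation}
Here $\Phi(p)$ is $1$ minus the Euler characteristic of the Milnor fibre of $Q|_Y$ at $p\in Y\cap Q$, and $\Phi=0$ outside $Q$.

\begin{theorem}\label{t:corank}
For $3\le m\le n$ and $0\le s\le m$, the number $D_s(m,n,m-1)+3s$ is the coefficient of $x^{m-1}y^{n-1}$ in
\[
\frac{1+4xy\sum_{i=0}^{s-1}(x+y+3xy)^i}{(1-x)(1-y)(1-xy)} .
\]
\end{theorem}

\begin{proof}
Since $(m-1)^2>s$, formula \eqref{eq:zeros} reads $E_s=D_s+2s$. The number $E_s$ counts the rank one matrices $W$ at which $U-\pi(W)$ is a normal vector. These are the critical points of $Q(W)-2\langle U,W\rangle$ on the cone over $Y=\bP^{m-1}\times\bP^{n-1}$, where
\[
Q(\xi\eta^T)=(\xi\cdot\xi)(\eta\cdot\eta)-\sum_{k\le s}\xi_k^2\eta_k^2 .
\]
Adding a general multiple of the sum of the principal $2\times2$ minors makes the form $\langle\pi(W),\pi(W)\rangle$ non-degenerate, without changing it on the cone. So the results above apply.

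The singular points of $Q|_Y$ satisfy $\xi_i(\eta\cdot\eta-\theta_i\eta_i^2)=0$ and $\eta_j(\xi\cdot\xi-\theta_j\xi_j^2)=0$, where $\theta_i=1$ for $i\le s$ and the term with $\theta_i$ is absent otherwise. Suppose that $\eta\cdot\eta\ne0$. Then every non-zero $\xi_i$ has $i\le s$ and $\xi_i^2=\xi\cdot\xi$, so there is only one such $i$. By symmetry, the point is one of the $s$ points $(\mathbf e_k,\mathbf e_k)$. These are nodes, with $\Phi=(-1)^{m+n}$.

The other singular points are given by $\xi\cdot\xi=\eta\cdot\eta=0$ and $\xi_k\eta_k=0$ for all $k\le s$. At such a point, the functions $\xi\cdot\xi$, $\eta\cdot\eta$ and the vanishing coordinates $\xi_k,\eta_k$ are part of a coordinate system. By the Thom--Sebastiani formula, $\Phi$ is a product over $k\le s$. The $k$th factor is $-1$ if exactly one of $\xi_k,\eta_k$ vanishes, and $1$ if both do. Away from the nodes, therefore,
\[
\Phi=\mathbf 1_{\xi\cdot\xi=\eta\cdot\eta=0}\prod_{k\le s}\bigl(3\cdot\mathbf 1_{\xi_k=\eta_k=0}-\mathbf 1_{\xi_k=0}-\mathbf 1_{\eta_k=0}\bigr).
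\]

Let $a,b$ be the hyperplane classes of the two factors, and let $h=a+b$. For a smooth complete intersection $Z\subset Y$ of divisors $d_i$, we have
\[
\chi(Z\setminus(Q'\cup H))=\int_Y\frac{(1+a)^m(1+b)^n}{(1+h)(1+2h)}\prod_i\frac{d_i}{1+d_i}.
\]
Expand $\Phi$ in \eqref{eq:spec}, and substitute $x=-a/(1+a)$ and $y=-b/(1+b)$. With $\gamma=x+y+3xy$, we obtain
\[
E_s+s=[x^{m-1}y^{n-1}]\ \frac1{(1-xy)(1-\gamma)}\left(1-\frac{4xy\,\gamma^s}{(1-x)(1-y)}\right).
\]
The identity $(1-x)(1-y)=1-\gamma+4xy$ completes the proof.
\end{proof}

\begin{example}
For $s=2$, Theorem \ref{t:corank} gives $25(m-2)+4\min\{1,n-m\}$. This agrees with \eqref{eq:s2}, whose proof uses no Euler characteristics. For $3\times n$ matrices of rank two with three diagonal zeros, it gives $30$, $62$ and $66$ for $n=3$, $n=4$ and $n\ge5$ respectively.
\end{example}

\begin{remark}\label{r:limits}
For general $s$, Proposition \ref{p:extreme} leaves undetermined the $\binom s2$ numbers $g_{l,\rho}$ with $l<\rho<s$. We have not computed the numbers $z_s(r,e)$ for $r(r+e)\le s$ either. All of them are determined by formats with $m\le2s-2$, and only $0\le e\le s$ is needed, by Remark \ref{r:stable}. Patterns with two zeros in one row or one column are not covered by our results.
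\end{remark}

\end{document}
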